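\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\E{\mathbb{E}}
\def\se{\subseteq}

\title{The typical structure of induced $\{K_4^3,E_1\}$-free $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What does a typical $3$-graph look like if no four of its vertices span exactly one or exactly four edges? Balogh and Mubayi conjectured that it is obtained from Tur\'an's construction for the tetrahedron problem by deleting a linear family of transversal edges. Balogh, Clemen and Mattos showed that there are $n^{\Theta(n^2)}$ such $3$-graphs on $n$ vertices, and asked for the constant in the exponent.

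We prove the conjecture of Balogh and Mubayi, and show that the proportion of exceptions is $e^{-\Theta(n^{1/3})}$. We also determine the number of these $3$-graphs up to a factor of $n^{O(n)}$; in particular, the constant is $1/9$. The proof combines a rigidity property of Tur\'an's construction with estimates for the colors missing at the vertices in a random proper edge-coloring of a bipartite graph.
\end{abstract}

\section{Introduction}
\subsection{History}
Let $K_4^3$ and $E_1$ be the $3$-uniform hypergraphs ($3$-graphs) on four vertices with four edges and one edge, respectively. Tur\'an's conjecture that a $K_4^3$-free $3$-graph has edge density at most $5/9+o(1)$ has been studied for over eighty years; see~\cite{JPILY} for a recent upper bound. The conjectured value comes from the following construction. Given disjoint sets $V_1,V_2,V_3$, indexed modulo $3$, call a triple a \emph{transversal} if it meets all three of them. The edges of $C(V_1,V_2,V_3)$ are the transversals and the triples with two vertices in some $V_i$ and the third in $V_{i+1}$. Three integers are \emph{balanced} if they differ pairwise by at most one, and $C_n$ denotes the construction on $[n]$ with balanced class sizes.

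Every four vertices of $C_n$ span $0$, $2$ or $3$ edges. For brevity, we call a $3$-graph with this property \emph{admissible}; these are precisely the induced $\{K_4^3,E_1\}$-free $3$-graphs. Razborov~\cite{Raz} proved Tur\'an's conjecture for admissible $3$-graphs, and Pikhurko~\cite{Pik} showed that $C_n$ is the only extremal one when $n$ is large.

Ever since Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} proved that almost all triangle-free graphs are bipartite, extremal results have been followed by results on typical structure. For $3$-graphs, examples were given by Person and Schacht~\cite{PS} and by Balogh and Mubayi~\cite{BM}. Admissibility is usually destroyed by deleting edges, so here the candidate family is much smaller. A $3$-graph is \emph{linear} if no two of its edges share two vertices. We call a $3$-graph \emph{cyclic} if it arises from some $C(V_1,V_2,V_3)$ by deleting a linear family of transversals, and we write $Q(n)$ for the family of $3$-graphs which arise in this way from $C_n$. The following conjecture is recorded in~\cite[Conjecture 1.1]{BCM}.

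\begin{conjecture}[Balogh and Mubayi]\label{conj}
The proportion of admissible $3$-graphs on $[n]$ which are isomorphic to a member of $Q(n)$ tends to $1$.
\end{conjecture}

Let $\F(n)$ be the family of admissible $3$-graphs on $[n]$, and let $f(n):=|\F(n)|$. The general theorems of Dotson and Nagle~\cite{DN} and Terry~\cite{Terry} on hereditary properties are too coarse for a family of this size. Balogh and Mubayi obtained $f(n)\le 2^{O(n^{8/3})}$ from the container method (see~\cite{BCM}). The best bounds that we know of are due to Balogh, Clemen and Mattos~\cite{BCM}, who proved that
\begin{equation}\label{eq:BCM}
n^{(1/27+o(1))n^2}\le f(n)\le n^{(1/2+o(1))n^2}.
\end{equation}
They proposed finding the constant in the exponent as a first step towards Conjecture~\ref{conj}.

When the three classes have equal sizes, a linear family of transversals is a partial Latin square. The classical estimate for the number of Latin squares~\cite[Theorem 17.3]{vLW} therefore raises $1/27$ to $1/9$, and the difficulty lies in the upper bound. Ghandehari, Hatami and Mahmoodian~\cite{GHM} bounded from above the number of partial Latin squares with a given number of filled cells. Very recently, Lee~\cite{Lee} obtained a matching lower bound for the number of partial Latin squares and determined their typical number of empty cells.

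\subsection{Our results}
Our first theorem confirms Conjecture~\ref{conj} and finds the rate of convergence. Let $Q^*(n)$ be the family of $3$-graphs on $[n]$ which are isomorphic to a member of $Q(n)$.

\begin{theorem}\label{thm:main}
We have $|\F(n)\setminus Q^*(n)|=e^{-\Theta(n^{1/3})}f(n)$.
\end{theorem}

Our second theorem reduces the gap in~\eqref{eq:BCM} from a factor of $n^{\Theta(n^2)}$ to a factor of $n^{O(n)}$. Here and below, logarithms are natural.

\begin{theorem}\label{thm:count}
With $m=n/3$, we have
\[
\log f(n)=m^2\log m-2m^2+3m^{5/3}-\tfrac12 m^{4/3}+O(n\log n).
\]
In particular, $f(n)=\big((1+o(1))\frac{n}{3e^2}\big)^{n^2/9}$.
\end{theorem}

Both results rest on a structure theorem whose exceptional family is far smaller. A \emph{blow-up} of a $3$-graph is obtained by replacing its vertices with disjoint non-empty sets, and each edge with all triples meeting the three corresponding sets.

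\begin{theorem}\label{thm:structure}
All but $2^{O(n^2)}$ members of $\F(n)$ are blow-ups of cyclic $3$-graphs.
\end{theorem}

To prove it, we study the triples that can be added or deleted without losing admissibility. If some induced subgraph has a large constant number of disjoint such triples, then the whole $3$-graph is a blow-up of a cyclic one. Otherwise, the $3$-graph has a short encoding.

Conjecture~\ref{conj} also asserts that the class sizes are exactly balanced. Let $P(a,b,c)$ be the number of linear families of transversals of three sets of sizes $a$, $b$ and $c$. Write $P_n$ for its value when $a,b,c$ are balanced and have sum $n$.

\begin{theorem}\label{thm:balance}
The maximum of $P(a,b,c)$ over all unbalanced triples $(a,b,c)$ with $a+b+c=n$ is $e^{-\Theta(n^{1/3})}P_n$.
\end{theorem}

This ratio is too small to be detected by an estimate such as Theorem~\ref{thm:count}. Instead, we compare neighboring values of $P$ directly, using Lemma~\ref{lem:kempe} on random edge-colorings.

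Section~\ref{sec:sharp} contains the constructions behind our statements. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure} and Theorem~\ref{thm:balance} in Section~\ref{sec:balance}. We combine them in Section~\ref{sec:final} to obtain Theorems~\ref{thm:main} and~\ref{thm:count}. We assume throughout that $n$ is large, and we write $U+x$ and $U-x$ for $U\cup\{x\}$ and $U\setminus\{x\}$.

\section{Sharpness discussion of Theorems~\ref{thm:main} and~\ref{thm:structure}}\label{sec:sharp}
We first check that all the $3$-graphs described in Theorem~\ref{thm:structure} do occur.

\begin{claim}\label{cl:cyclic}
A $3$-graph which agrees with $C(V_1,V_2,V_3)$ on all non-transversal triples is admissible if and only if its missing transversals form a linear family. Moreover, blow-ups of admissible $3$-graphs are admissible.
\end{claim}
\begin{proof}
A $4$-set which avoids one of the classes spans $0$, $2$ or $3$ edges. Any other $4$-set contains exactly one non-transversal edge, and two transversals which share two vertices. It is forbidden exactly when both transversals are missing. In a blow-up, a $4$-set containing two copies of the same vertex spans $0$ or $2$ edges, and any other $4$-set is a copy of a $4$-set of the original $3$-graph.
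\end{proof}

Duplicating a vertex in the members of $Q(n-1)$ gives $n^{\Omega(n^2)}$ admissible $3$-graphs which are not cyclic. Hence blow-ups cannot be left out of Theorem~\ref{thm:structure}. The next claim will show that slightly unbalanced partitions account for the error term in Theorem~\ref{thm:main}.

\begin{claim}\label{cl:partitions}
Let $a+b+c=n$ and $a,b,c=n/3+O(1)$. There are at least $n^{-O(1)}3^nP(a,b,c)$ cyclic $3$-graphs on $[n]$ with class sizes $a,b,c$. If $(a,b,c)$ is unbalanced, then none of them is in $Q^*(n)$.
\end{claim}
\begin{proof}
In such a $3$-graph, a pair inside a class lies in $n/3+O(1)$ edges, while any other pair lies in $2n/3+O(1)$ edges. So the $3$-graph determines its three classes. Both statements follow, as $n!/(a!\,b!\,c!)\ge n^{-O(1)}3^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}
In this section $H$ is always an admissible $3$-graph. We write $H(xyz)=1$ if $xyz$ is an edge and $H(xyz)=0$ otherwise. As in~\cite{BCM}, we read admissibility as a list of constraints. For distinct vertices $x,y,p,q$:
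\begin{itemize}
\item[(R0)] if $H(xpq)+H(ypq)=0$, then $H(xyp)=H(xyq)$;
\item[(R1)] if $H(xpq)+H(ypq)=1$, then $H(xyp)+H(xyq)\ge1$;
\item[(R2)] if $H(xpq)+H(ypq)=2$, then $H(xyp)+H(xyq)\le1$.
\end{itemize}
Our first lemma describes how one vertex can be attached to Tur\'an's construction.

\begin{lemma}\label{lem:extension}
Suppose that $U=U_1\cup U_2\cup U_3$ induces $C(U_1,U_2,U_3)$ in $H$, where all $|U_j|\ge2$. Let $x\notin U$, and let $G$ be the graph of the pairs $pq\se U$ with $H(xpq)=0$.
\begin{itemize}
\item[$(a)$] There is a unique $i$, called the \emph{type} of $x$, such that $G$ is complete on $U_i$, empty on $U_{i-1}$, and complete between $U_{i-1}$ and $U_i$.
\item[$(b)$] If all $|U_j|\ge3$, then $G$ is also complete on $U_{i+1}$, its edges between $U_{i+1}$ and $U_{i-1}$ form a matching, and its edges between $U_i$ and $U_{i+1}$ all contain the same vertex of $U_i$.
\end{itemize}
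\end{lemma}
\begin{proof}
An edge of $H[U]$ contains one or two edges of $G$, and a non-edge of $H[U]$ does not contain exactly two. For $p\in U_j$, let $N^+(p)$ be the set of $G$-neighbors of $p$ in $U_{j+1}$. The non-edges and the edges of $H[U]$ give, respectively, the following facts.
\begin{itemize}
\item[(1)] Each $G[U_j]$ is a disjoint union of cliques, which we call \emph{blocks}. Each $N^+(p)$ is empty or a block.
\item[(2)] Let $p,p'\in U_j$ be distinct. If they are in the same block, then $N^+(p)\cap N^+(p')=\emptyset$. Otherwise, $N^+(p)\cup N^+(p')=U_{j+1}$.
\end{itemize}
Call $U_j$ \emph{split} if it has at least two blocks. If no class is split, then by (1) and (2) each class has a vertex $p$ with $N^+(p)=\emptyset$. These three vertices form a transversal with no edge of $G$, which is impossible.

If all classes are split, then by (1) and (2) each has exactly two blocks, and for $p,p'$ in different blocks of $U_j$ the sets $N^+(p)$ and $N^+(p')$ are the two blocks of $U_{j+1}$. So replacing a vertex of a transversal by one from the other block of its class changes both adjacencies at that vertex. Starting from one or two edges of $G$, we can then reach a transversal with three or none, which is again impossible.

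By cyclic symmetry, we may thus assume that $U_2$ is split and $U_3$ is not. Suppose that $N^+(v)=\emptyset$ for some $v\in U_2$. By (2), each $u\in U_1$ has a non-neighbor $w\in U_3$, and the transversal $uvw$ forces $uv\in E(G)$. Hence $N^+(u)$ is the block of $v$ for every $u\in U_1$. This is a non-empty proper subset of $U_2$, contradicting (2). Therefore $N^+(v)=U_3$ for all $v\in U_2$, and by (2) the blocks of $U_2$ are singletons. This proves $(a)$ with $i=3$. The type is unique because $G$ cannot be both complete and empty on a class.

If $|U_2|\ge3$, then two blocks cannot cover $U_2$, so $U_1$ is not split. The sets $N^+(u)$ with $u\in U_1$ are then disjoint and have size at most one. The sets $N^+(w)$ with $w\in U_3$ are disjoint, and each is $\emptyset$ or $U_1$. This proves $(b)$.
\end{proof}

Next we show that one copy of Tur\'an's construction of bounded size controls all of $H$.

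\begin{lemma}\label{lem:rigid}
If $H$ contains an induced copy of $C_{75}$, then $H$ is a blow-up of a cyclic $3$-graph.
\end{lemma}
\begin{proof}
Let the copy have vertex set $U=U_1\cup U_2\cup U_3$. Suppose that some pair $xy$ lies in no edge. One of its vertices, say $y$, is outside $U$, and (R0) gives $H(xpq)=H(ypq)$ for all other $p,q$. So $H$ is obtained from $H-y$ by duplicating $x$. By induction on the number of vertices, we may therefore assume that every pair lies in an edge.

Let $V_i$ consist of $U_i$ and the vertices of type $i$. Given a set $S$ of at most four vertices, we can choose $2$-sets $W_j\se U_j\setminus S$ with the following property: for every $i$ and $x\in S\cap V_i$, the set $W_1\cup W_2\cup W_3+x$ induces Tur\'an's construction with $x$ added to the class $W_i$. Indeed, choose the $2$-sets $W_j\se U_j$ independently and uniformly. By Lemma~\ref{lem:extension}, for each $x\in S$ it suffices that their union avoids one vertex and contains no edge of one matching. The probability of failure is at most $4(2/25+4/25)<1$.

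For this choice, we claim that for every $j$,
\begin{equation}\label{eq:zero}
H(pqr)=0\quad\text{whenever } p\in S\cap(V_{j-1}\cup V_j),\ \ q\in S\cap V_j-p,\ \ r\in W_j.
\end{equation}
By symmetry take $j=1$. If $p\in V_1$, write $W_3=\{w,w'\}$. None of $prw$, $qrw$, $prw'$, $qrw'$ is an edge, so (R0) gives $H(pqw)=H(pqr)=H(pqw')$. Since $H(pww')=H(qww')=1$, this common value is $0$ by (R2). If $p\in V_3$, write $W_2=\{v,v'\}$. Since $H(pvv')=1$ and $H(qvv')=0$, by (R1) we may assume that $H(pqv)=1$. As $H(prv)=H(qrv)=1$, rule (R2) gives $H(pqr)=0$. This proves~\eqref{eq:zero}.

Now fix distinct $x,y\in V_1$. If $z\in V_1\cup V_3$ is a third vertex, take $S=\{x,y,z\}$ and $u\in W_1$. By~\eqref{eq:zero}, none of $xyu$, $xzu$, $yzu$ is an edge, and hence $H(xyz)=0$. If $z,z'\in V_2$, take $S=\{x,y,z,z'\}$ and $v\in W_2$. Then~\eqref{eq:zero} and (R0) give $H(xyz)=H(xyv)=H(xyz')$. As $xy$ lies in some edge, we conclude that $xyz$ is an edge exactly when $z\in V_2$. The same argument applies to pairs in $V_2$ and $V_3$, so $H$ is cyclic by Claim~\ref{cl:cyclic}.
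\end{proof}

Call a triple $e$ \emph{free} in $H$ if, for every vertex $w\notin e$, exactly two of the other three triples in $e+w$ are edges. A free triple may be an edge or a non-edge, and changing its status keeps $H$ admissible.

\begin{lemma}\label{lem:disjoint}
There is an absolute constant $t$ such that, if $H$ has $t$ pairwise disjoint free triples, then $H$ contains an induced copy of $C_{75}$.
\end{lemma}
\begin{proof}
Let the triples be $e_0,\dots,e_{t-1}$, and obtain $H'$ from $H$ by making all of them edges. A $4$-set contains at most one of them, so $H'$ is admissible and they remain free in $H'$.

Consider two of them, $e$ and $e'$. For $q\in e'$, let $\sigma(q)$ be the unique $p\in e$ such that $e-p+q$ is a non-edge. Define $\sigma(p)\in e'$ for $p\in e$ in the same way. For $p\in e$ and $q\in e'$, the $4$-set $(e-p)\cup(e'-q)$ contains a non-edge, which means that
\begin{equation}\label{eq:sigma}
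p\in\sigma(e'-q)\qquad\text{or}\qquad q\in\sigma(e-p).
\end{equation}
If some $p\in e$ were not in $\sigma(e')$, then $\sigma$ would map the $2$-set $e-p$ onto $e'$. By this and the symmetric argument, $\sigma$ is a permutation of $e\cup e'$. Its cycles have even length, and none has length two by~\eqref{eq:sigma}. Hence $\sigma$ is a $6$-cycle, and this determines $H'[e\cup e']$, with $e$ and $e'$ marked, up to isomorphism. Two disjoint transversals of Tur\'an's construction $C_6$ are free edges in it. It follows that $e\cup e'$ induces a copy of $C_6$ in which $e$ and $e'$ are transversals.

Write $e_0=\{x_1,x_2,x_3\}$. For $i\ge1$, label $e_i=\{v_i^1,v_i^2,v_i^3\}$ so that $e_i-v_i^j+x_j$ is a non-edge. If $x_j$ has type $h$ with respect to the copy of $C_6$ on $e_i\cup e_{i'}$, then Lemma~\ref{lem:extension}$(a)$ shows that $v_i^j$ and $v_{i'}^j$ both lie in its class with index $h+1$. So the classes of this copy are the sets $\{v_i^j,v_{i'}^j\}$, $j\in[3]$, in one of two cyclic orders. By Ramsey's theorem, if $t$ is large then this order is the same for all pairs in some set $I$ of more than $25^3$ indices. Relabeling $e_0$, we may assume that it is $1,2,3$.

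Let $U_j:=\{v_i^j:i\in I\}$. We claim that $H'$ agrees with $C(U_1,U_2,U_3)$ on all non-transversal triples. We already know this for triples which meet only two of the $e_i$. Let $i,i',\ell\in I$ be distinct. The copy of $C_6$ on $e_i\cup e_\ell$ shows that $v_i^{j-1}v_i^j$ is the only pair of $e_i$ forming a non-edge with $v_\ell^j$. So $v_\ell^j$ has type $j$ with respect to $e_i\cup e_{i'}$, and
\[
H'(v_\ell^jv_i^jv_{i'}^j)=0,\qquad H'(v_\ell^jv_i^jv_{i'}^{j-1})=0,\qquad H'(v_\ell^jv_i^{j-1}v_{i'}^{j-1})=1.
\]
This covers all remaining non-transversal triples.

On $U_1\cup U_2\cup U_3$, the $3$-graphs $H$ and $H'$ differ only in transversals, so this set induces a cyclic $3$-graph in $H$ by Claim~\ref{cl:cyclic}. At most $|I|^2$ of its $|I|^3$ transversals are missing. For random $25$-subsets of the three classes, the expected number of missing transversals is at most $25^3/|I|<1$, so some choice induces $C_{75}$.
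\end{proof}

A vertex may lie in quadratically many free edges. For free non-edges, the situation is different.

\begin{lemma}\label{lem:star}
If $H$ has $k$ vertices, then every vertex lies in at most $3k$ free non-edges.
\end{lemma}
\begin{proof}
Fix $x$, and let $F$ be the graph of the pairs $pq$ for which $xpq$ is a free non-edge. If $pq$ and $pq'$ are distinct edges of $F$, then the freeness of $xpq$, applied to the vertex $q'$, gives
\begin{equation}\label{eq:cherry}
H(xqq')=H(pqq')=1.
\end{equation}
Suppose that $F$ has more than $3k$ edges. Then it has a subgraph of minimum degree at least $4$, so there are distinct vertices $y,y',z,z_1,z_2$ with $y'z,zy,yz_1,yz_2\in E(F)$. By~\eqref{eq:cherry}, the triples $xyy'$ and $zyy'$ are edges, and each pair in $\{z,z_1,z_2\}$ forms an edge with both $x$ and $y$. In particular, $H(zz_1z_2)=0$.

Let $i\in\{1,2\}$. The freeness of $xy'z$ applied to $z_i$, and that of $xyz_i$ applied to $y'$, give
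\[
H(y'zz_i)=1-H(xy'z_i)=H(yy'z_i).
\]
The set $\{y,y',z,z_i\}$ already contains the edges $yy'z$ and $yzz_i$, so this common value is $0$. Now three triples of $\{y',z,z_1,z_2\}$ are known to be non-edges, and hence $H(y'z_1z_2)=0$. But then $yz_1z_2$ is the only edge in $\{y,y',z_1,z_2\}$, a contradiction.
\end{proof}

We can now encode the $3$-graphs to which Lemma~\ref{lem:rigid} does not apply. We expose the vertices in a random order, as is common in entropy arguments~\cite{Rad}, guess each triple, and record only the wrong guesses. Their number is bounded by a symmetry argument of the kind used by Haussler, Littlestone and Warmuth~\cite{HLW}.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:rigid}, it suffices to count the $H\in\F(n)$ with no induced $C_{75}$. In any $k$-vertex induced subgraph of such an $H$, a maximal family of disjoint free triples covers fewer than $3t$ vertices, by Lemma~\ref{lem:disjoint}. By Lemma~\ref{lem:star}, this subgraph has at most $9tk$ free non-edges.

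Given an ordering $v_1,\dots,v_n$ of $[n]$, let $B_i$ be the set of pairs $yz\se\{v_{i+1},\dots,v_n\}$ such that $v_iyz$ is a free non-edge of $H[\{v_1,\dots,v_i,y,z\}]$. The ordering and the sets $B_i$ determine $H$. Indeed, suppose that all triples meeting $\{v_1,\dots,v_{i-1}\}$ are known, and consider $e=v_iyz$ with $y,z$ later than $v_i$. If for some $j<i$ the number of edges other than $e$ in $e+v_j$ is not two, then admissibility determines $H(e)$. Otherwise, $e$ is a non-edge exactly when $yz\in B_i$.

Choose the ordering uniformly at random, and let $i<j<\ell$. Conditioned on the set $\{v_1,\dots,v_i,v_j,v_\ell\}$, the triple $v_iv_jv_\ell$ is uniform among its $3$-subsets. Hence
\[
\E|B_i|\le\binom n2\frac{9t(i+2)}{\binom{i+2}3}\le\frac{27tn^2}{i^2}.
\]
So $H$ has an ordering with $\sum_i\sqrt i\,|B_i|\le Kn^2$, where $K$ is an absolute constant. The number of possible records with this property is at most
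\[
n!\sum_{B_1,\dots,B_n\se\binom{[n]}2}\exp\Big(Kn^2-\sum_i\sqrt i\,|B_i|\Big)= n!\,e^{Kn^2}\prod_{i=1}^n\big(1+e^{-\sqrt i}\big)^{\binom n2}=2^{O(n^2)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:balance}}\label{sec:balance}
We begin with a lemma on edge-colorings, which uses the classical method of Kempe chains. Let $\Gamma$ be a bipartite graph with sides $X$ and $Z$ which has a proper edge-coloring with colors $[q]$, and choose such a coloring uniformly at random. A vertex \emph{misses} a color if no edge at it has that color, so $s\in Z$ misses exactly $d_s:=q-\deg(s)$ colors. An \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges with colors $\alpha$ and $\beta$.

For $U\se Z$ with $|U|\le q$, fix an injection $g:U\to[q]$, and call $u\in U$ \emph{satisfied} if it misses $g(u)$. Let $\pi(U)$ be the probability that all vertices of $U$ are satisfied. For distinct $s,u\in U$, let $\lambda(U;s,u)$ be the probability that, in addition, $s$ and $u$ are in the same $(g(s),g(u))$-chain. By the symmetry of the colors, neither quantity depends on $g$.

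\begin{lemma}\label{lem:kempe}
For every $s\in U$, we have
\begin{equation}\label{eq:identity}
d_s\,\pi(U-s)=q\,\pi(U)-\sum_{u\in U-s}\lambda(U;s,u).
\end{equation}
If $|U|<q$, then we also have
\begin{equation}\label{eq:ends}
\sum_{u\in U-s}\frac{d_u-1}{q}\,\lambda(U;s,u)+\sum_{u\in Z\setminus U}\lambda(U+u;s,u)\le\pi(U).
\end{equation}
\end{lemma}
\begin{proof}
The left side of~\eqref{eq:identity} is the sum over $\gamma\in[q]$ of the probability that all of $U-s$ is satisfied and $s$ misses $\gamma$. This probability is $\pi(U)$ when $\gamma\notin g(U-s)$. Suppose that $\gamma=g(u)$ with $u\in U-s$. A two-colored path between vertices of $Z$ has even length, so its first and last edges have different colors. Hence, if $s$ and $u$ both miss $\gamma$, they lie in different $(g(s),\gamma)$-chains. Exchanging the two colors on the chain of $s$ is therefore a bijection from our event onto the event that all of $U$ is satisfied and $s,u$ lie in different chains. The latter has probability $\pi(U)-\lambda(U;s,u)$, and~\eqref{eq:identity} follows.

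For~\eqref{eq:ends}, fix $\gamma\notin g(U)$. If $s$ is satisfied, then its $(g(s),\gamma)$-chain is a path starting at $s$. For $u\in Z-s$, let $L_u$ be the event that all of $U$ is satisfied and this path ends at $u$. These events are disjoint, so their probabilities sum to at most $\pi(U)$. By parity, if the path ends at $u$, then $u$ misses $\gamma$ and does not miss $g(s)$. In particular, $\Pr(L_u)=\lambda(U+u;s,u)$ for $u\notin U$.

For $u\in U-s$, define $L_u'$ as $L_u$, but without requiring $u$ to miss $g(u)$. Assigning the color $\gamma$ to $u$ shows that $\Pr(L_u')=\lambda(U;s,u)$. Condition on the color classes of $g(s)$ and $\gamma$, chosen so that $s$ is satisfied and its path ends at $u$. The remaining edges carry a uniform proper coloring with $q-2$ colors, of which $u$ misses $d_u-1$. Writing $\pi'$ for $\pi$ in this smaller graph, the conditional probabilities of $L_u$ and $L'_u$ are $\pi'(U-s)$ and $\pi'(U-s-u)$. By~\eqref{eq:identity}, we have $(q-2)\pi'(U-s)\ge(d_u-1)\pi'(U-s-u)$. Thus $\Pr(L_u)\ge\frac{d_u-1}{q}\lambda(U;s,u)$, which proves~\eqref{eq:ends}.
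\end{proof}

Let $\pi_0(U):=\prod_{s\in U}(d_s/q)$, which would be the value of $\pi(U)$ if the vertices were independent. In part $(c)$ below, it will be essential that $3/4$ is less than $1$.

\begin{corollary}\label{cor:pi}
Let $S\se Z$ have size $k\le q$.
\begin{itemize}
\item[$(a)$] We have $\pi(S)\ge\frac{d_s}{q}\pi(S-s)$ for all $s\in S$, and hence $\pi(S)\ge\pi_0(S)$.
\item[$(b)$] If $k<q$ and $d_s\ge3$ for all $s\in S$, then $\pi(S)\le\pi_0(S)\prod_{s\in S}\frac{d_s-1}{d_s-2}$.
\item[$(c)$] If $d_s\ge d\ge3$ for all $s\in S$, then $\pi(S)\le q\,\pi_0(S)\exp\big(\frac34\cdot\frac{k}{d-2}\big)$.
\end{itemize}
\end{corollary}
\begin{proof}
Part $(a)$ is immediate from~\eqref{eq:identity}. For $(b)$, take $s\in S$ with $d_s$ minimal. By~\eqref{eq:ends}, we have $\sum_u\lambda(S;s,u)\le q\pi(S)/(d_s-1)$. Then~\eqref{eq:identity} gives $\pi(S)\le\frac{d_s}{q}\cdot\frac{d_s-1}{d_s-2}\pi(S-s)$, and we finish by induction.

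For $(c)$, we assume that $k<q$ and prove the bound without the factor $q$. The case $k=q$ then follows from $\pi(S)\le\pi(S-s)$ and $\pi_0(S-s)\le q\pi_0(S)$. Let $R_j$ be the average of $\pi(U)/\pi_0(U)$ over the $j$-sets $U\se S$. Let $D_j$ be the average of $\lambda(U;s,u)/\pi_0(U)$ over these sets and over distinct $s,u\in U$. Then $R_1=1$. Dividing~\eqref{eq:identity} by $q\pi_0(U)$ and averaging over the $(j+1)$-sets, we get
\[
R_j=R_{j+1}-\frac jqD_{j+1}\qquad(1\le j<k).
\]
Now divide~\eqref{eq:ends} by $\pi_0(U)$. Averaging its first sum over the $(j+1)$-sets, and the terms of its second sum with $u\in S$ over the $j$-sets, we get
\[
j\,\frac{d-1}{q}D_{j+1}\le R_{j+1}\qquad\text{and}\qquad(k-j)\frac dqD_{j+1}\le R_j\le R_{j+1}.
\]
The first inequality and the sum of the two show that $\frac jqD_{j+1}\le\frac{\theta_j}{d-1}R_{j+1}$, where $\theta_j:=\min\{1,2j/k\}$. Therefore,
\[
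R_{j+1}\le R_j\Big(1-\frac{\theta_j}{d-1}\Big)^{-1}\le R_j\exp\Big(\frac{\theta_j}{d-2}\Big).
\]
As $R_k=\pi(S)/\pi_0(S)$ and $\sum_{j<k}\theta_j\le\int_0^k\min\{1,2x/k\}\,dx=3k/4$, we are done.
\end{proof}

Let $\T(X,Y,Z)$ be the set of linear families of transversals of $X,Y,Z$. A member of it is the same thing as a bipartite graph $\Gamma$ with sides $X$ and $Z$, together with a proper edge-coloring with color set $Y$. Let $\chi_q(\Gamma)$ count the proper edge-colorings of $\Gamma$ with $q$ colors, and let $(q)_k:=q(q-1)\cdots(q-k+1)$. If $\Gamma^+$ is obtained by adding to $X$ a vertex with neighborhood $S\se Z$, where $|S|\le q$, then
\begin{equation}\label{eq:add}
\chi_q(\Gamma^+)=\chi_q(\Gamma)\,(q)_{|S|}\,\pi(S).
\end{equation}

We first use this to count partial Latin squares. The next lemma overlaps with the results of~\cite{GHM,Lee} mentioned in the introduction. We derive the form and the error term that we need from Corollary~\ref{cor:pi}.

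\begin{lemma}\label{lem:squares}
We have
\[
\log P(m,m,m)=m^2\log m-2m^2+3m^{5/3}-\tfrac12m^{4/3}+O(m\log m).
\]
Moreover, the families with at least $m^2-m^{5/3}/2$ triples make up a proportion $e^{-\Omega(m^{5/3})}$ of the total.
\end{lemma}
\begin{proof}
For $\Gamma\se K_{m,m}$ and $q\ge m$, put $w_q(\Gamma):=q^{-e(\Gamma)}\prod_v(q)_{\deg(v)}$, where $v$ runs over all $2m$ vertices. Add the vertices of $X$ one at a time and apply~\eqref{eq:add}. At the steps in which a given $s\in Z$ gains an edge, $d_s$ takes the values $q,q-1,\dots,q-\deg(s)+1$. So Corollary~\ref{cor:pi}$(a)$ gives $\chi_q(\Gamma)\ge w_q(\Gamma)$; for $q$-regular graphs, this is a bound of Schrijver~\cite{Sch82,Sch98}. For $q=m+3$, Corollary~\ref{cor:pi}$(b)$ applies at every step, and for each $s$ its error factors telescope to at most $q$. As $(m+3)_j\le(m+3)^3(m)_j$ for $j\le m$, we obtain
\[
w_m(\Gamma)\le\chi_m(\Gamma)\le\chi_{m+3}(\Gamma)\le(m+3)^mw_{m+3}(\Gamma)\le(m+3)^{7m}w_m(\Gamma).
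\]

Suppose that $e(\Gamma)=(1-p)m^2$, and put $r_v:=m-\deg(v)$. Stirling's formula gives
\[
\log\chi_m(\Gamma)=(1+p)m^2\log m-2(1-p)m^2-\sum_vr_v\log r_v+O(m\log m).
\]
By convexity, $\sum_vr_v\log r_v\ge2pm^2\log(pm)$, with equality if $p=0$. If $p>0$ and $\Gamma$ is uniform among the graphs with this number of edges, then $r_v$ is hypergeometric with mean $\mu=pm$ and variance at most $\mu$. Hence $\E[r_v\log(r_v/\mu)]\le\E[r_v(r_v/\mu-1)]\le1$, and the convexity bound is attained on average up to $2m$. We now sum over the $\binom{m^2}{pm^2}$ graphs, using Jensen's inequality for the lower bound. Uniformly in $p$, the number of families with $(1-p)m^2$ triples is $\exp(m^2\phi(p)+O(m\log m))$, where
\[
\phi(p):=(1-p)(\log m-2)-3p\log p-(1-p)\log(1-p).
\]

We have $\phi'(p)=\log\frac{1-p}{mp^3}$. Put $p_0:=m^{-1/3}$. Then $\phi$ is concave, its maximum is attained at $p_0-O(p_0^2)$, and $\phi'=O(p_0)$ within distance $O(p_0^2)$ of $p_0$. So the maximum of $\phi$ over the multiples of $m^{-2}$ is
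\[
\phi(p_0)+O(p_0^3)=\log m-2+3p_0-\tfrac12p_0^2+O(1/m).
\]
Summing over the $m^2+1$ values of $p$ proves the first statement. The second follows because $\phi'\ge\log2$ on $(0,3p_0/4]$.
\end{proof}

We now set up the comparison between $P(a,b,c)$ and $P(a-1,b+1,c)$. Let $X,Y,Z$ have sizes $a,b,c\ge n/4$, where $a+b+c=n$, and fix $x\in X$. Let $T$ belong to $\T(X,Y,Z)$ or to $\T(X-x,Y+x,Z)$. Its \emph{profile} is the pair $(\mathbf t,S)$, where $\mathbf t=(t_s)_{s\in Z}$ lists the degrees of the vertices of $Z$ in $T-x$, and $S$ is the set of vertices of $Z$ which share a triple with $x$. Thus $k:=|S|$ is the degree of $x$.

Let $N_X(\mathbf t,S)$ and $N_Y(\mathbf t,S)$ count the members with this profile in $\T(X,Y,Z)$ and in $\T(X-x,Y+x,Z)$, respectively. Let $N(\mathbf t)$ count the members of $\T(X-x,Y,Z)$ with degrees $\mathbf t$ on $Z$, and put
\[
W_q:=N(\mathbf t)\,(q)_k\prod_{s\in S}\Big(1-\frac{t_s}{q}\Big).
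\]
We may regard a member of $\T(X-x,Y,Z)$ as an edge-coloring with color set $X-x$, or as one with color set $Y$. In each case we sum~\eqref{eq:add} over the underlying graphs with degrees $\mathbf t$ on $Z$, and apply Corollary~\ref{cor:pi}. For $k\le\min\{a-1,b\}$, this gives
\begin{equation}\label{eq:compare}
N_Y(\mathbf t,S)\ge W_{a-1}\qquad\text{and}\qquad N_X(\mathbf t,S)\le b\,W_b\exp\Big(\frac34\cdot\frac k{d-2}\Big),
\end{equation}
where the second bound assumes that $b-t_s\ge d\ge3$ for all $s\in S$. In the same way, for $k\le b$ and $s\in Z\setminus S$,
\begin{equation}\label{eq:grow}
N_X(\mathbf t,S+s)\ge\frac{(b-k)(b-t_s)}{b}\,N_X(\mathbf t,S).
\end{equation}

To apply~\eqref{eq:compare}, we need to know the usual degrees. For $T\in\T(X,Y,Z)$ and $s\in Z$, let $\delta_s:=b-\deg_T(s)$. Call $T$ \emph{regular} if $|\sqrt{\delta_s}-\sqrt{\delta_u}|\le\log n$ for all $s,u\in Z$.

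\begin{lemma}\label{lem:typical}
Let $T$ be a uniformly random member of $\T(X,Y,Z)$.
\begin{itemize}
\item[$(a)$] With probability $1-o(1)$, $T$ is regular.
\item[$(b)$] If $b\le c\le a$, then with probability at least $3/4$, $T$ is regular, $\max_s\delta_s\le2n^{2/3}$ and $|T|\ge an/10$.
\end{itemize}
\end{lemma}
\begin{proof}
The links of distinct $s,u\in Z$ are edge-disjoint matchings between $X$ and $Y$. Condition on their union and on all triples avoiding $s$ and $u$; this fixes $\delta_s+\delta_u$. Each path or cycle in the union can be divided between $s$ and $u$ in two ways, and these choices are uniform and independent. So $\delta_s-\delta_u$ is a sum of independent random signs, one for each path of odd length. Such a path has an end in $Y$, which is left uncovered by one of the two matchings. Hence there are at most $\delta_s+\delta_u$ signs. By Hoeffding's inequality, $|\delta_s-\delta_u|\le\sqrt{\delta_s+\delta_u}\,\log n$ with probability at least $1-2e^{-(\log n)^2/2}$. Part $(a)$ follows from $\sqrt{\delta_s+\delta_u}\le\sqrt{\delta_s}+\sqrt{\delta_u}$ and a union bound.

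For $(b)$, let $\delta:=\min_s\delta_s$. Summing~\eqref{eq:grow} over all profiles and all $s\notin S$, and dividing by $P(a,b,c)$, we obtain
\[
b\ge\E[\deg(x)]\ge\E\Big[\frac{(b-\deg(x))(c-\deg(x))\,\delta}{b}\Big]\ge\frac1b\,\E\big[(b-\deg(x))^2\delta\big].
\]
This holds for every $x\in X$. For each $T$, the average of $b-\deg(x)$ over $X$ is $b-|T|/a\ge b-|T|/c\ge\delta$. By convexity, $\E[\delta^3]\le b^2\le n^2/9$. So $\delta\le n^{2/3}$ with probability at least $8/9$. If $T$ is also regular, then $\max_s\delta_s\le2n^{2/3}$. As $c\ge a/2$ and $b\ge n/4$, this implies $|T|\ge c(b-2n^{2/3})\ge an/10$.
\end{proof}

\begin{lemma}\label{lem:move}
If $n/4\le b\le c\le a$ and $a\ge b+2$, then $P(a-1,b+1,c)\ge e^{n^{1/3}/200}P(a,b,c)$.
\end{lemma}
\begin{proof}
Put $h:=a-1-b\ge1$. Call $T\in\T(X,Y,Z)$ \emph{crowded} if $\max_s\delta_s\le\log^3n$. We first show that if $h\le\log^4n$, then only a proportion $o(1)$ of all $T$ are crowded. A crowded $T$ has $\Omega(n^2)$ triples. If $T^-$ is obtained by deleting one of them, then the number of triples which can be added to $T^-$ while keeping it linear is at most
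\[
\sum_{s\in Z}(b-\deg_{T^-}(s))(a-\deg_{T^-}(s))=O(n\log^7n).
\]
Double counting the pairs $(T,T^-)$ shows that the proportion is $O(n^{-1}\log^7n)$.

Let $\mathcal G$ consist of the $T$ which have the properties in Lemma~\ref{lem:typical}$(b)$, satisfy $\deg(x)\ge n/10$, and, in the case $h\le\log^4n$, are not crowded. If $|T|\ge an/10$, then some vertex of $X$ has degree at least $n/10$. So by symmetry, $|\mathcal G|\ge P(a,b,c)/(2n)$. It now suffices to prove that
\begin{equation}\label{eq:goal}
N_Y(\mathbf t,S)\ge e^{n^{1/3}/100}N_X(\mathbf t,S)
\end{equation}
whenever $(\mathbf t,S)$ is the profile of some $T\in\mathcal G$, and then to sum over these profiles. Note that $n/10\le k\le b$, and that $d_s:=b-t_s$ equals $\delta_s+1$ for $s\in S$.

Suppose that $T$ is crowded, so that $h>\log^4n$. Trivially, $N_X(\mathbf t,S)\le N(\mathbf t)\prod_{s\in S}d_s$. On the other hand, \eqref{eq:compare} and the inequality $(q)_k\ge(q/e)^k$ give
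\[
N_Y(\mathbf t,S)\ge N(\mathbf t)\prod_{s\in S}\frac{d_s+h}{e}\ge2^kN_X(\mathbf t,S),
\]
which is stronger than~\eqref{eq:goal}.

Suppose that $T$ is not crowded, and let $d:=\min_{s\in S}d_s$. As $T$ is regular, we have $(1-o(1))\log^3n\le d\le2n^{2/3}+1$, and $d_s=(1+o(1))d$ uniformly for $s\in S$. Hence
\[
\frac{W_{a-1}}{W_b}\ge\frac{W_{b+1}}{W_b}\ge\prod_{s\in S}\frac{1+1/d_s}{1+1/b}=\exp\Big((1+o(1))\frac kd\Big).
\]
By~\eqref{eq:compare}, the ratio $N_Y(\mathbf t,S)/N_X(\mathbf t,S)$ is at least $b^{-1}\exp\big((\frac14-o(1))\frac kd\big)$. Since $k/d\ge(1-o(1))n^{1/3}/20$, this proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
The function $P$ is symmetric and increasing in each variable. So Lemma~\ref{lem:squares}, applied to $\lfloor n/3\rfloor$ and $\lceil n/3\rceil$, shows that with $m=n/3$,
\begin{equation}\label{eq:Pn}
\log P_n=m^2\log m-2m^2+3m^{5/3}-\tfrac12m^{4/3}+O(n\log n).
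\end{equation}

For the upper bound, let $b\le c\le a$ be unbalanced with sum $n$. If $b<n/4$, then $bc\le b(n-b)/2\le3n^2/32$. Each pair in $Y\times Z$ lies in at most one triple, so $P(a,b,c)\le(n+1)^{3n^2/32}\le e^{-n}P_n$, because $3/32<1/9$. If $b\ge n/4$, we repeatedly move a vertex from a largest class to a smallest one until the sizes are balanced. Lemma~\ref{lem:move} applies to every step, so $P(a,b,c)\le e^{-n^{1/3}/200}P_n$.

For the lower bound, take balanced sizes ordered as $a\le c\le b$, so that $(a-1,b+1,c)$ is unbalanced. We may regard $\T(X,Y,Z)$ as a subset of the families counted by $P(b,b,b)=e^{O(n\log n)}P_n$. By Lemmas~\ref{lem:squares} and~\ref{lem:typical}$(a)$, almost every $T\in\T(X,Y,Z)$ is regular and has fewer than $b^2-b^{5/3}/2$ triples. For such a $T$, the average $b-|T|/c$ of the $\delta_s$ is $\Omega(n^{2/3})$, so all $\delta_s$ are $\Omega(n^{2/3})$. Also, some vertex of $X$ has degree at most $|T|/a\le b-2$. By symmetry, at least $P_n/(2n)$ families have a profile with $k\le b-2$ and $d_s:=b-t_s=\Omega(n^{2/3})$ for all $s$. For each such profile, \eqref{eq:compare} gives
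\[
N_Y(\mathbf t,S)\ge W_{b-2}\ge n^{-2}\,W_b\prod_{s\in S}\Big(1-\frac2{d_s}\Big)\ge e^{-O(n^{1/3})}N_X(\mathbf t,S).
\]
Summing over these profiles, we get $P(a-1,b+1,c)\ge e^{-O(n^{1/3})}P_n$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:count}}\label{sec:final}
It remains to rule out duplicated vertices.

\begin{claim}\label{cl:twins}
At most $2^{-\Omega(n)}3^nP_n$ members of $\F(n)$ are blow-ups of cyclic $3$-graphs with fewer than $n$ vertices.
\end{claim}
\begin{proof}
Let $M_j$ be the maximum of $P(a,b,c)$ over $a+b+c=j$. This sequence is non-decreasing, and $M_j=P_j$ for large $j$ by Theorem~\ref{thm:balance}. Let $b\le c\le a$ be balanced with large sum $j$. By Lemma~\ref{lem:typical}$(b)$ and symmetry, a fixed $x\in X$ has degree at least $j/10$ in at least $P_j/(2j)$ members of $\T(X,Y,Z)$. Add a new vertex $x'$ to $X$, and replace $x$ by $x'$ in any subset of the triples containing $x$. The resulting families are linear and all distinct. Hence $M_{j+1}\ge2^{j/10}M_j/(2j)$. It follows that for $1\le i<n$,
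\[
M_{n-i}\le M_{n-\lceil i/2\rceil}\le2^{-\Omega(in)}P_n.
\]
To specify a blow-up of a cyclic $3$-graph with $n-i$ vertices, we choose $i$ vertices of $[n]$, the vertex that each of them duplicates, and a cyclic $3$-graph on the other vertices. The total is at most $\sum_{i\ge1}n^{2i}3^nM_{n-i}\le2^{-\Omega(n)}3^nP_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claims~\ref{cl:cyclic} and~\ref{cl:partitions}, we have $Q^*(n)\se\F(n)$ and
\begin{equation}\label{eq:Q}
n^{-O(1)}3^nP_n\le|Q^*(n)|\le3^nP_n.
\end{equation}
A member of $\F(n)\setminus Q^*(n)$ is an exception in Theorem~\ref{thm:structure}, or is counted in Claim~\ref{cl:twins}, or is cyclic with unbalanced class sizes. By Theorem~\ref{thm:balance} and~\eqref{eq:Pn},
\[
|\F(n)\setminus Q^*(n)|\le2^{O(n^2)}+\big(2^{-\Omega(n)}+e^{-\Omega(n^{1/3})}\big)3^nP_n\le e^{-\Omega(n^{1/3})}|Q^*(n)|.
\]
In the other direction, the proof of Theorem~\ref{thm:balance} gave unbalanced sizes, each $n/3+O(1)$, at which $P$ is at least $e^{-O(n^{1/3})}P_n$. By Claim~\ref{cl:partitions}, these sizes contribute at least $e^{-O(n^{1/3})}|Q^*(n)|$ members to $\F(n)\setminus Q^*(n)$. As the upper bound shows that $f(n)=(1+o(1))|Q^*(n)|$, the theorem follows.
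\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Theorem~\ref{thm:main} and~\eqref{eq:Q}, we have $\log f(n)=\log P_n+O(n)$. Now apply~\eqref{eq:Pn}.
\end{proof}

\section{Concluding Remarks}
Theorem~\ref{thm:main} reduces the asymptotic enumeration of admissible $3$-graphs to that of $P_n$, so improving the error term in Theorem~\ref{thm:count} is now a problem about partial Latin squares and rectangles. We do not know whether the bound in Theorem~\ref{thm:structure} can be lowered to $2^{o(n^2)}$.

Balogh, Clemen and Mattos~\cite{BCM} found further lists of forbidden edge counts on four vertices, such as $\{2\}$ and $\{2,4\}$, for which there are $n^{\Theta(n^2)}$ $3$-graphs. Section~\ref{sec:structure} is specific to the list $\{1,4\}$, and we have not determined the constants for these other lists.

\end{document}
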